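\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bar{\overline}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\nh}{\nabla_h}
\newcommand{\Dh}{\Delta_h}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of regularity for a rotating convection model]
{A short proof of global regularity for a rapidly rotating convection model with weak dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao, Guo and Titi on the global well-posedness of a weakly regularized model of rapidly rotating convection in tall columns. The proof rests on one energy inequality, in which the temperature is weighted by $1+\bar{\theta^2}$. This inequality controls the horizontal derivatives, the vertical derivative, and the difference of two solutions. A variant of the weight shows that the vertical derivative decays exponentially in time.
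\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{The model}
On the periodic box $\Omega=[0,L]^2\times[0,1]$, consider the system
\begin{align}
&w_t+\bu\cdot\nh w-\phi_z=\Gamma\theta+\tfrac1{Re}\Dh w,\label{m1}\\
&\omega_t+\bu\cdot\nh\omega-w_z=\tfrac1{Re}\Dh\omega+\epsilon^2\phi_{zz},\label{m2}\\
&\theta_t+\bu\cdot\nh\theta+w\,\bar{w\theta}=\tfrac1{Pe}\Dh\theta,\label{m3}\\
&\nh\cdot\bu=0.\label{m4}
\end{align}
The operators $\nh$ and $\Dh$ act in $(x,y)$, and a bar denotes the average over $(x,y)\in[0,L]^2$. The unknowns are the horizontal velocity $\bu$, the vertical velocity $w$ and the temperature fluctuation $\theta$, all with zero horizontal average. The stream function $\phi$ and the vorticity $\omega$ are given by
\[
\bu=\nh^\perp\phi:=(\phi_y,-\phi_x),\qquad \bar\phi=0,\qquad \omega=\nh\times\bu=-\Dh\phi .
\]
The constants $Re$, $Pe$, $\epsilon$ are positive, and $\Gamma$ is real.

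With $\epsilon=0$, this is a reduced model of Rayleigh--B\'enard convection under fast rotation, due to Sprague, Julien, Knobloch and Werne \cite{SJKW} (see also \cite{JK}). Cao, Guo and Titi \cite{CGT} added the term $\epsilon^2\phi_{zz}$ and proved global well-posedness in $H^1$, building on their study \cite{CGT1} of the system without temperature. They later treated models with infinite Prandtl number \cite{CGT3,CGT4}. Our aim is a simpler proof of the main theorem of \cite{CGT}. We make no claim about the case $\epsilon=0$.

The main obstacle is the cubic term in \eqref{m3}. Put $F=\bar{w\theta}$. The energy estimate for $\theta_z$ contains the term $\int_0^1F\,\bar{w_z\theta_z}\,dz$, for which Gronwall's inequality asks that $F\in L^1_tL^\infty_z$. The equation only supplies $F\in L^\infty_zL^2_t$. In \cite{CGT} this is handled by a special Gronwall lemma, applied at each height. To justify that step, the solution is approximated by an iteration that alternates between a Galerkin system and a linear PDE, and the iterates are bounded by an induction on successive short time intervals. The quantities $\nh w$, $\nh\theta$, $(\bu_z,w_z)$, $\theta_z$ and the difference of two solutions are each estimated by a separate computation.

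The present proof has three ingredients.
\begin{enumerate}[(1)]
\item The bounded function $\rho=1+\bar{\theta^2}$ satisfies $\rho_t\le-2F^2$. Used as a weight, it produces a damping term that absorbs the term above.
\item The dissipation controls the horizontal velocity in $L^\infty_zL^2_{x,y}$. Together with (1), this gives a single inequality for the linearized system (Lemma \ref{key}), which replaces all five computations.
\item We truncate the velocity in all three variables, and the temperature in $(x,y)$ only. The result is an ordinary differential equation in a Hilbert space, so no iteration is needed.
\end{enumerate}

Several ideas come from earlier work. The identities \eqref{slice}--\eqref{kinetic}, the vorticity estimate \eqref{enst}, the use of horizontal bounds to obtain vertical ones, and the observation that $\theta$ should not be truncated in $z$ are due to \cite{CGT1,CGT}. Gaining a damping term from a bounded decreasing weight is a familiar device, of which Alinhac's ghost weight \cite{Al} is a well-known instance. The bound in (2) is a case of the Lions--Magenes trace lemma \cite[Ch.~III, Lemma 1.2]{Temam}, with $z$ in the role of time. We prove everything we use, apart from textbook facts.

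The rest of this section fixes notation and states the results. Section \ref{S2} contains the weighted inequality. Existence is proved in Section \ref{S3}, and uniqueness and continuous dependence in Section \ref{S4}. Section \ref{S5}, which is not needed for the main theorem, treats the large-time behavior.

\subsection{Preliminaries}
Write $\nu=1/Re$ and $\mu=1/Pe$. Constants may always depend on $L,\nu,\mu,\Gamma,\epsilon$, and any further dependence is stated. We give $\Omega$ the normalized measure $L^{-2}dx\,dy\,dz$. For scalar or vector functions, set
\[
|f|_h=\big(\bar{|f|^2}\big)^{1/2},\qquad S(f)=\esssup_{z}|f|_h,\qquad (f,g)=\int_0^1\bar{f\cdot g}\,dz,\qquad \|f\|^2=(f,f).
\]
Thus $|f|_h$ is a function of $z$. If $\bar f=0$, the two-dimensional Poincar\'e and Ladyzhenskaya inequalities give, at almost every height,
\begin{equation}\label{PL}
|f|_h^2\le\gamma|\nh f|_h^2,\qquad \big(\bar{|f|^4}\big)^{1/2}\le C|f|_h|\nh f|_h,\qquad\text{where }\gamma=\frac{L^2}{4\pi^2}.
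\end{equation}
For $\bu=\nh^\perp\phi$ we have the usual identities
\begin{equation}\label{id}
\bar{(\bu\cdot\nh f)\cdot f}=0,\qquad \nh\times(\bu\cdot\nh\bu)=\bu\cdot\nh\omega,\qquad (\nh\times\mathbf a,f)=(\mathbf a,\nh^\perp f),
\end{equation}
as well as $\|\nh\bu\|=\|\omega\|$, $\|\Dh\bu\|=\|\nh\omega\|$ and $\|\nh^2f\|=\|\Dh f\|$. Let $H^1_h=\{f\in L^2(\Omega):\nh f\in L^2(\Omega)\}$. By \eqref{id},
\begin{equation}\label{curl}
\|\nh\times\mathbf a\|_{(H^1_h)'}\le\|\mathbf a\|.
\end{equation}

The phase spaces are
\[
H=\{U=(\bu,w,\theta)\in L^2(\Omega)^4:\ \nh\cdot\bu=0,\ \bar U=0\},\qquad V=H\cap H^1(\Omega)^4 .
\]
Let $P_\infty$ be the orthogonal projection of $L^2(\Omega)^4$ onto $H$. For $m\in\mathbb N$, let $P_m$ be $P_\infty$ followed by this Fourier truncation: keep the modes with $|k_1|,|k_2|,|k_3|\le m$ in $\bu$ and $w$, and the modes with $|k_1|,|k_2|\le m$ in $\theta$. Each $P_m$, $m\le\infty$, is an orthogonal projection that commutes with derivatives and acts separately on $\bu$, $w$ and $\theta$. On $\theta$ it acts \emph{at each fixed height}, as an orthogonal projection in $L^2([0,L]^2)$. Also $P_m\to P_\infty$ strongly.

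With $F=\bar{w\theta}$, define
\begin{align*}
AU&=\big(\nu\Dh\bu+\nh^\perp(-\Dh)^{-1}(w_z+\epsilon^2\phi_{zz}),\ \ \nu\Dh w+\phi_z+\Gamma\theta,\ \ \mu\Dh\theta\big),\\
B(U)&=\bu\cdot\nh U+(0,0,wF).
\end{align*}
H\"older's inequality gives $\|B(U)\|\le\|U\|_{L^4}\|\nh U\|_{L^4}+\|U\|_{L^6}^3$. Since $H^1(\Omega)\subset L^6(\Omega)$, it follows that
\begin{equation}\label{AB}
\|AU\|+\|B(U)\|\le C\big(1+\|U\|_{H^1}^2\big)\big(\|U\|_{H^1}+\|\Dh U\|+\|\nh U_z\|+\|\phi_{zz}\|\big).
\end{equation}
By \eqref{id} and the cancellation $(w_z,\phi)+(\phi_z,w)=0$,
\begin{equation}\label{skew}
\big(AU,(\bu,w,0)\big)=-\nu\|\nh\bu\|^2-\nu\|\nh w\|^2-\epsilon^2\|\phi_z\|^2+\Gamma(\theta,w).
\end{equation}
Finally, the dissipation is
\[
D(U)=\nu\|\nh\bu\|^2+\nu\|\nh w\|^2+\mu\|\nh\theta\|^2+\epsilon^2\|\phi_z\|^2 .
\]

\subsection{Main results}

\begin{definition}\label{def}
A \emph{strong solution} on $[0,T]$ with datum $U_0\in V$ is a function $U=(\bu,w,\theta)$ such that
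\begin{enumerate}[(i)]
\item $U\in L^\infty(0,T;V)\cap C([0,T];H)$, and $\Dh U,\ \nh U_z,\ \phi_{zz},\ U_t\in L^2(\Omega\times(0,T))$;
\item \eqref{m1} and \eqref{m3} hold in $L^2(\Omega\times(0,T))$, and \eqref{m2} holds in $L^2(0,T;(H^1_h)')$;
\item $U(0)=U_0$.
\end{enumerate}
\end{definition}

This is equivalent to \cite[Definition 1.1]{CGT}. That definition also lists
\begin{gather*}
\omega\in L^\infty(0,T;L^2)\cap C([0,T];(H^1_h)'),\qquad \omega_t\in L^2(0,T;(H^1_h)'),\\
\nh\omega,\ \omega_z\in L^2(\Omega\times(0,T)),\qquad \omega(0)=\nh\times\bu_0\in L^2(\Omega),
\end{gather*}
all of which follow from (i), (iii) and \eqref{curl}.

Given (i), condition (ii) is equivalent to the case $m=\infty$ of the equation
\begin{equation}\label{eq}
U_t=P_m\big(AU-B(U)\big).
\end{equation}
Indeed, both sides lie in $L^2(\Omega\times(0,T))$ by \eqref{AB}. The last two components of \eqref{eq} are \eqref{m1} and \eqref{m3}, because all terms have zero horizontal average. The curl of the $\bu$-component is \eqref{m2}, and the curl is injective on divergence-free fields with zero horizontal average.

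The first theorem contains \cite[Theorem 1.2]{CGT}.

\begin{theorem}\label{main}
For every $T>0$ and $U_0\in V$, system \eqref{m1}--\eqref{m4} has exactly one strong solution $U$ on $[0,T]$ with datum $U_0$. It satisfies the energy identity
\begin{equation}\label{energy}
\frac12\|U(t)\|^2+\int_0^t\big(D(U)+\|\bar{w\theta}\|^2\big)\,ds=\frac12\|U_0\|^2+\Gamma\int_0^t(\theta,w)\,ds,\qquad 0\le t\le T.
\end{equation}
If $\tilde U$ is the strong solution with datum $\tilde U_0\in V$, then
\begin{equation}\label{lip}
\sup_{0\le t\le T}\Big(\|U(t)-\tilde U(t)\|+\|\omega(t)-\tilde\omega(t)\|_{(H^1_h)'}\Big)\le K\|U_0-\tilde U_0\|,
\end{equation}
where $K$ depends only on $T$ and $\|U_0\|_{H^1}$. In particular, if $U_0^n\in V$ and $U_0^n\to U_0$ in $L^2$, then $U^n\to U$ in $C([0,T];L^2)$ and $\omega^n\to\omega$ in $C([0,T];(H^1_h)')$.
\end{theorem}

Unlike in \cite{CGT}, the sequence $U_0^n$ need not be bounded in $V$. The second theorem is a by-product of the method. Estimates \eqref{d1}--\eqref{d3} are those of \cite[Theorem 1.3]{CGT}, while \eqref{d4} replaces the exponentially growing bound given there.

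\begin{theorem}\label{decay}
Let $\delta=2\mu/\gamma$, fix $0<\beta\le\nu/\gamma$ with $\beta\ne\delta$, and put $R(t)=e^{-\delta t}+e^{-\beta t}$. The global strong solution with datum $U_0\in V$ satisfies
\begin{align}
\|\theta(t)\|^2&\le e^{-\delta t}\|\theta_0\|^2, &&t\ge0,\label{d1}\\
\|(\bu,w)(t)\|^2&\le e^{-\beta t}\|(\bu_0,w_0)\|^2+CR(t)\|\theta_0\|^2, &&t\ge0,\label{d2}\\
\|\nh U(t)\|^2&\le K_1R(t), &&t\ge1,\label{d3}\\
\|U_z(t)\|^2&\le K_2e^{-ct}, &&t\ge0.\label{d4}
\end{align}
Here $C$ depends on $\beta$; $K_1$ depends on $\beta$, $\|U_0\|$ and $\|\partial_z\theta_0\|$; and $K_2,c>0$ depend on $\|U_0\|_{H^1}$.
\end{theorem}

\section{Auxiliary inequalities}\label{S2}

\begin{lemma}\label{elem}
Let $\bv=\nh^\perp\psi$ and $\bar b=\bar c=0$. Whenever the norms on the right are finite,
\begin{align}
S(f)^2&\le\|f\|^2+2\|f\|\,\|f_z\|,\label{Sf}\\
S(\bv)^2&\le C\big(\|\nh\bv\|^2+\|\psi_z\|^2\big),\label{Sv}\\
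\int_\Omega|a|\,|b|\,|c|&\le C\,S(a)\big(\|b\|\,\|\nh b\|\,\|c\|\,\|\nh c\|\big)^{1/2}.\label{tri}
\end{align}
\end{lemma}

\begin{proof}
By Fourier truncation, it suffices to prove \eqref{Sf} and \eqref{Sv} for trigonometric polynomials. A smooth function $q$ on $[0,1]$ satisfies $\sup q\le\int_0^1(q+|q'|)\,dz$. Taking $q=|f|_h^2$ gives \eqref{Sf}. For $q=|\bv|_h^2=|\nh\psi|_h^2$, a horizontal integration by parts gives $q'=-2\,\bar{\psi_z\Dh\psi}$. Hence $S(\bv)^2\le\|\bv\|^2+2\|\psi_z\|\,\|\nh\bv\|$, and \eqref{Sv} follows from \eqref{PL}.

At each height, H\"older's inequality with exponents $2,4,4$ and \eqref{PL} give
\[
\bar{|a|\,|b|\,|c|}\le C|a|_h\big(|b|_h|\nh b|_h|c|_h|\nh c|_h\big)^{1/2}.
\]
H\"older's inequality in $z$, with exponents $\infty,4,4,4,4$, now gives \eqref{tri}.
\end{proof}

By a \emph{solution of level $m$} we mean a strong solution if $m=\infty$, and a solution $U\in C^1([0,T];P_mV)$ of \eqref{eq} if $m<\infty$. Let $U$ be such a solution. Multiply the $\theta$-equation by $\theta$ and average horizontally. The projection drops out, because it acts at each height, and we get
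\begin{equation}\label{slice}
\tfrac12\partial_t|\theta|_h^2+\mu|\nh\theta|_h^2+F^2=0\qquad\text{for a.e. }(z,t).
\end{equation}
Pairing \eqref{eq} with $(\bu,w,0)$ and using \eqref{skew} gives
\begin{equation}\label{kinetic}
\frac12\frac d{dt}\|(\bu,w)\|^2+\nu\|\nh(\bu,w)\|^2+\epsilon^2\|\phi_z\|^2=\Gamma(\theta,w).
\end{equation}
Integrating \eqref{slice} in $z$ and adding \eqref{kinetic}, we obtain the energy identity \eqref{energy} at every level.

Fix a number $M\ge S(\theta(0))$; this is possible by \eqref{Sf}. By \eqref{slice}, the weight $\rho(z,t)=1+|\theta|_h^2$ satisfies
\begin{equation}\label{rho}
\rho_t\le-2F^2,\qquad 1\le\rho\le1+M^2 .
\end{equation}
For $W=(\bv,r,\sigma)\in H$, with $\bv=\nh^\perp\psi$, define
\[
E(W)=\|\bv\|^2+\|r\|^2+\int_0^1\rho\,|\sigma|_h^2\,dz .
\]
Then $\|W\|^2\le E(W)\le(1+M^2)\|W\|^2$.

\begin{lemma}\label{key}
Let $U$ be a solution of level $m$. Suppose that either
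\begin{enumerate}[\rm(a)]
\item $m<\infty$ and $W$ is one of $U_x$, $U_y$, $U_z$; or
\item $m=\infty$ and $W=U-\tilde U$, where $\tilde U$ is another strong solution.
\end{enumerate}
Then $E=E(W)$ and $D=D(W)$ satisfy, for a.e.\ $t$,
\begin{align}
\tfrac12E'+D&\le CE+C\,S(\bv)\big(\|\nh U\|\,\|\Dh U\|\,\|W\|\,\|\nh W\|\big)^{1/2},\label{k1}\\
E'+D&\le C\big(1+\|\nh U\|^2\|\Dh U\|^2\big)E,\label{k2}
\end{align}
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
In case (a), put $\tilde U=U$. Differentiating \eqref{eq} in case (a), or subtracting two copies of it in case (b), we find the same linear equation:
\begin{equation}\label{lin}
W_t=P_m\Big(AW-\tilde\bu\cdot\nh W-\bv\cdot\nh U-\big(0,\,0,\ rF+\tilde w\,\bar{r\theta}+\tilde w\,\bar{\tilde w\sigma}\big)\Big).
\end{equation}
The computations below are legitimate in both cases. In case (a), $W\in C^1([0,T];P_mH)$ and $\rho\in C^1([0,T];L^\infty(0,1))$. In case (b), every term of \eqref{eq} and \eqref{lin} lies in $L^2(\Omega\times(0,T))$, as in \eqref{AB}. By Fubini's theorem, $|\theta|_h^2$ and $|\sigma|_h^2$ are then absolutely continuous in $t$ for a.e.\ $z$, with derivatives integrable in $(z,t)$. Both functions are bounded by \eqref{Sf}, so $E$ is absolutely continuous.

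Pair \eqref{lin} with $(\bv,r,0)$. By \eqref{id} and \eqref{skew},
\begin{equation}\label{vel}
\frac12\frac d{dt}\|(\bv,r)\|^2+\nu\|\nh(\bv,r)\|^2+\epsilon^2\|\psi_z\|^2=\Gamma(\sigma,r)-(\bv\cdot\nh\bu,\bv)-(\bv\cdot\nh w,r).
\end{equation}
Next multiply the last component of \eqref{lin} by $\sigma$ and average horizontally:
\begin{align*}
\tfrac12\partial_t|\sigma|_h^2+\mu|\nh\sigma|_h^2+\bar{(\bv\cdot\nh\theta)\sigma}
&=-F\,\bar{r\sigma}-\big(\bar{r\theta}\big)\big(\bar{\tilde w\sigma}\big)-\big(\bar{\tilde w\sigma}\big)^2\\
&\le|F|\,|\sigma|_h|r|_h+\tfrac14|\theta|_h^2|r|_h^2 .
\end{align*}
Here we used $-ab-b^2\le a^2/4$. Multiplication by $\rho$ gives
\begin{multline}\label{temp}
\tfrac12\partial_t\big(\rho|\sigma|_h^2\big)+\mu\rho|\nh\sigma|_h^2+\rho\,\bar{(\bv\cdot\nh\theta)\sigma}\\
\le\tfrac12\rho_t|\sigma|_h^2+\rho|F|\,|\sigma|_h|r|_h+\tfrac14\rho|\theta|_h^2|r|_h^2 .
\end{multline}
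By \eqref{rho}, the first term on the right is at most $-F^2|\sigma|_h^2$. The second is at most $F^2|\sigma|_h^2+\frac14\rho^2|r|_h^2$, and the third is at most $\frac14\rho^2|r|_h^2$. The terms containing $F$ cancel, so the right side of \eqref{temp} is at most $\frac12\rho^2|r|_h^2$.

Integrate \eqref{temp} in $z$ and add \eqref{vel}. Since $1\le\rho\le1+M^2$,
\[
\tfrac12E'+D\le CE+C\int_\Omega|\bv|\,|\nh U|\,|W| ,
\]
and \eqref{tri} gives \eqref{k1}. Finally, $S(\bv)\le CD^{1/2}$ by \eqref{Sv}, and $\|\nh W\|\le CD^{1/2}$. So the last term of \eqref{k1} is at most
\[
CD^{3/4}\big(\|\nh U\|^2\|\Dh U\|^2E\big)^{1/4}\le\tfrac12D+C\|\nh U\|^2\|\Dh U\|^2E .
\]
This proves \eqref{k2}.
\end{proof}

\section{Existence of strong solutions}\label{S3}

\subsection{The approximate system}
Fix $U_0\in V$ and $m<\infty$. We solve \eqref{eq} with $U(0)=P_mU_0$ in the Hilbert space $P_mV$, equipped with the $H^1$ norm. On this space the horizontal derivatives are bounded operators, and $(\bu,w)$ ranges over a finite-dimensional space of smooth functions. The temperature enters $AU-B(U)$ linearly and is never differentiated in $z$. Hence $U\mapsto P_m(AU-B(U))$ is a sum of bounded linear, bilinear and trilinear maps into $P_mV$, and so is Lipschitz on bounded sets. By the Picard--Lindel\"of theorem there is a $C^1$ solution $U_m$, which continues as long as its $H^1$ norm stays bounded.

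\subsection{Uniform bounds in $H^1(\Omega)$}\label{bounds}
We drop the index $m$ and work on the part of $[0,T]$ where the solution exists. The letter $K$ denotes constants that depend only on $T$ and $\|U_0\|_{H^1}$. The projection $P_m$ increases neither $\|U_0\|_{H^1}$ nor $S(\theta_0)$. We may therefore take $M=S(\theta_0)$ for all $m$, and $M\le K$ by \eqref{Sf}.

\subsubsection{Estimate for $U$ and $\omega$}
The energy identity and Gronwall's inequality give $\|U\|^2+\int_0^t\|\nh U\|^2ds\le K$. Pair the $\bu$-equation with $-\Dh\bu=\nh^\perp\omega$. The nonlinear term vanishes by \eqref{id}, and so
\begin{equation}\label{enst}
\frac12\frac d{dt}\|\omega\|^2+\nu\|\nh\omega\|^2+\epsilon^2\|\bu_z\|^2=-(\nh w,\nh\phi_z)\le\frac{\epsilon^2}2\|\bu_z\|^2+\frac1{2\epsilon^2}\|\nh w\|^2 .
\end{equation}
Thus $g:=\|\nh\omega\|^2+\|\bu_z\|^2$ satisfies $\int_0^tg\,ds\le K$.

\subsubsection{Estimate for $\nh U$}
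Let $E_h=E(U_x)+E(U_y)$ and $D_h=D(U_x)+D(U_y)$. Then $\|\nh U\|^2\le E_h$ and $\|\Dh U\|^2\le CD_h$. Moreover $S(\bu_x)^2+S(\bu_y)^2\le Cg$ by \eqref{Sv}. Adding \eqref{k1} for $W=U_x$ and $W=U_y$, we get $\frac12E_h'+D_h\le CE_h+C(gE_hD_h)^{1/2}$. Hence
\begin{equation}\label{hor}
E_h'+D_h\le C(1+g)E_h ,
\end{equation}
with $C$ depending only on $M$. By Gronwall's inequality,
\begin{equation}\label{horb}
\|\nh U(t)\|^2+\int_0^t\|\Dh U\|^2ds\le K .
\end{equation}

\subsubsection{Estimate for $U_z$}
Apply \eqref{k2} with $W=U_z$. By \eqref{horb}, the time integral of its coefficient is at most $K$. Therefore
\begin{equation}\label{verb}
\|U_z(t)\|^2+\int_0^t\big(\|\nh U_z\|^2+\|\phi_{zz}\|^2\big)\,ds\le K .
\end{equation}

\subsection{Passage to the limit}
By these bounds, each $U_m$ exists on all of $[0,T]$, and the sequence is bounded in $L^\infty(0,T;V)$. Together with \eqref{AB} and \eqref{eq}, they also show that
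\[
\Dh U_m,\quad \nh\partial_zU_m,\quad \partial_z^2\phi_m,\quad AU_m,\quad B(U_m),\quad \partial_tU_m
\]
are bounded in $L^2(\Omega\times(0,T))$. In particular $\|U_m(t)-U_m(s)\|\le K|t-s|^{1/2}$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([0,T];H)$ to some $U$, and $U(0)=U_0$. By weak lower semicontinuity, $U$ has the regularity in Definition \ref{def}(i) and satisfies \eqref{horb}.

Interpolation with the bound in $L^\infty(0,T;L^6)$ gives $U_m\to U$ in $C([0,T];L^4)$. Hence
\[
B(U_m)=\nh\cdot(\bu_m\otimes U_m)+\big(0,0,w_m\,\bar{w_m\theta_m}\big)\longrightarrow B(U)
\]
in the sense of distributions. The linear terms converge in the same sense. Being bounded, $\partial_tU_m$ and $AU_m-B(U_m)$ therefore converge weakly in $L^2(\Omega\times(0,T))$ to $U_t$ and $AU-B(U)$. Since the $P_m$ are self-adjoint and converge strongly to $P_\infty$, the limit satisfies \eqref{eq} with $m=\infty$. Thus $U$ is a strong solution. The energy identity \eqref{energy} was proved for all strong solutions in Section \ref{S2}.

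\section{Uniqueness and continuous dependence on initial data}\label{S4}

Let $U$ be the solution just constructed, and let $\tilde U$ be any strong solution on $[0,T]$, with datum $\tilde U_0$. Apply \eqref{k2} to $W=U-\tilde U$. Gronwall's inequality and \eqref{horb} give
\[
\|U(t)-\tilde U(t)\|^2\le(1+M^2)\,\|U_0-\tilde U_0\|^2\exp\Big(C\int_0^T\big(1+\|\nh U\|^2\|\Dh U\|^2\big)ds\Big)\le K\|U_0-\tilde U_0\|^2 .
\]
Taking $\tilde U_0=U_0$ proves uniqueness. The same estimate and \eqref{curl} give \eqref{lip}. This completes the proof of Theorem \ref{main}.\qed

\section{Large-time behavior}\label{S5}

It suffices to prove Theorem \ref{decay} for the approximations $U_m$, with constants independent of $m$. Indeed, for each $t$ a subsequence of $U_m(t)$ converges weakly in $H^1$ to $U(t)$. We again drop the index and take $M=S(\theta_0)$.

By \eqref{slice} and \eqref{PL},
\begin{equation}\label{sd}
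\partial_t\big(e^{\delta t}|\theta|_h^2\big)\le-2e^{\delta t}F^2 ,
\end{equation}
which gives \eqref{d1}. By \eqref{kinetic} and \eqref{PL},
\[
\frac d{dt}\|(\bu,w)\|^2+\nu\|\nh(\bu,w)\|^2\le C\|\theta\|^2\le Ce^{-\delta t}\|\theta_0\|^2 .
\]
This gives \eqref{d2}, and also $\int_0^\infty\|\nh w\|^2dt\le C\|U_0\|^2$. Hence \eqref{enst} implies
\begin{equation}\label{gint}
\int_s^\infty g\,dt\le C\big(\|\omega(s)\|^2+\|U_0\|^2\big)\qquad\text{for all }s\ge0 .
\end{equation}

Let $t\ge1$. By \eqref{d1}, \eqref{d2} and the energy identity on $[t-1,t]$, there is $s\in[t-1,t]$ with $\|\nh U(s)\|^2\le C\|U_0\|^2R(t)$. For this $s$, the right side of \eqref{gint} is at most $C\|U_0\|^2$. Gronwall's inequality for \eqref{hor} on $[s,t]$ now gives \eqref{d3}, since $M$ is controlled by \eqref{Sf}.

To prove \eqref{d4}, we define $E$ with the new weight
\[
\rho=\lambda+e^{\delta t}|\theta|_h^2,\qquad \lambda=1+\frac{\Gamma^2\gamma^2}{2\nu\mu}.
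\]
By \eqref{sd}, $\rho_t\le-2e^{\delta t}F^2$ and $\lambda\le\rho\le\lambda+M^2$. Also $|\theta|_h^2\le e^{-\delta t}\rho$. Inequality \eqref{temp} holds for this weight too, and its right side is now at most $\frac12e^{-\delta t}\rho^2|r|_h^2$. The buoyancy term in \eqref{vel} is absorbed by the dissipation, because \eqref{PL} gives
\[
|\Gamma(\sigma,r)|\le\tfrac\nu2\|\nh r\|^2+(\lambda-1)\mu\|\nh\sigma\|^2 .
\]
Consequently \eqref{k1} holds with $D$ replaced by $D/2$ and the term $CE$ replaced by $Ce^{-\delta t}E$. The arguments that led to \eqref{hor} and \eqref{k2} then give
\[
E_h'+\tfrac12D_h\le C\big(e^{-\delta t}+g\big)E_h,\qquad E'+\tfrac12D\le C\big(e^{-\delta t}+\|\nh U\|^2\|\Dh U\|^2\big)E ,
\]
where $E=E(U_z)$, $D=D(U_z)$, and $C$ depends only on $M$. By \eqref{gint}, the first inequality bounds $\sup_{t\ge0}\|\nh U\|^2$ and $\int_0^\infty\|\Dh U\|^2dt$ in terms of $\|U_0\|_{H^1}$. The coefficient in the second inequality is therefore integrable on $(0,\infty)$. By \eqref{PL}, $\frac12D\ge cE$ for some $c=c(M)>0$, and Gronwall's inequality gives \eqref{d4}.\qed

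\end{document}
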